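# A short proof that the $h^*$-polynomials of crowns, wheels and whirls are real-rooted

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Fu proved that every convex combination of the Ehrhart $h^*$-polynomials of the rank-$r$ wheel and whirl has $2r-2$ simple negative roots. The technical core of their proof estimates the Ehrhart polynomial of the crown poset coefficient by coefficient. We give a much shorter proof in which no individual coefficient is estimated. The coefficients are read off from $(\varphi/\sin\varphi)^{2r}$, and log-convexity bounds their total effect by one value of this function.

## 1. Introduction

Throughout, $r\ge3$ and $n=2r$. The $h^*$-polynomial of a lattice polytope $P\subseteq\mathbb R^n$ is defined by
$$\sum_{q\ge0}|qP\cap\mathbb Z^n|\,t^q=\frac{h_P^*(t)}{(1-t)^{\dim P+1}}.$$
The order polytope of the crown poset is the $n$-dimensional polytope
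$$\mathcal O=\{u\in[0,1]^n:\ u_{2i-1}\le u_{2i}\ge u_{2i+1}\ \text{ for }1\le i\le r\},$$
with indices taken modulo $n$. We write $h=h^*_{\mathcal O}$ and $E_q=|q\mathcal O\cap\mathbb Z^n|$, and we put $E_{-1}=0$.

The bases of the *wheel* $M_r$ are the spanning trees of the wheel graph with $r$ spokes. The *whirl* $N_r$ has one more basis, the rim. The base polytope $P(M)$ of a matroid $M$ is the convex hull of the indicator vectors of its bases.

**Theorem 1** (Cao–Fu [4, Theorems 1.1 and 1.2]). *We have $h^*_{P(N_r)}=h$. For every $\lambda\in[0,1]$, the polynomial $(1-\lambda)h^*_{P(N_r)}+\lambda h^*_{P(M_r)}$ has degree $2r-2$, and all its roots are simple and negative.*

The coefficients are therefore positive and, by Newton's inequalities, strictly ultra log-concave.

**Previous work.** Lundström and Saud Maia Leite [7] found the degree and symmetry of $h$ and conjectured that it is real-rooted. To my knowledge, [4] contains the only earlier proof of this conjecture or of Theorem 1. The analogous statement for zigzag posets was proved by Alexandersson [1] and by Torres [9].

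**What is new.** The contribution of this paper is a simpler proof. We deduce Theorem 1 from the following statement about the crown alone.

**Theorem 2.** *The polynomial $h$ is monic of degree $n-2$, and there are numbers $0<x_1<\dots<x_{n-3}$ with*
$$(-1)^jh(-x_j)\ \ge\ x_j(1+x_j)^{n-4}\qquad(1\le j\le n-3).$$

We keep the outline of [4], which also appears in [9]. For small $j$, one term of the Ehrhart series decides the sign. For the other $j$, the poles of $1/\cosh(s/2)$ nearest the real axis decide it, and there we use the test points of [4].

The main difficulty is in the second range, which involves a double sum over all Ehrhart coefficients and all poles. Cao and Fu express the coefficients through elementary symmetric functions of $1^2,\dots,(r-1)^2$. They bound the first, second and higher ones by three different arguments, analyse the phases of the resulting terms, and then sum the farther poles against these bounds [4, Lemmas 3.2, 4.6, 4.7].

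We replace these steps with one observation. The weights that multiply the coefficients, including the contribution of all farther poles, form a log-convex sequence. A check at its two ends puts the whole sequence below a geometric one. The double sum is then bounded by a single value of $(\varphi/\sin\varphi)^n$; see (10) and (11).

There are two smaller simplifications.

* Identity (4) gives both the symmetry of $h$ and the pole expansion. The bound in Theorem 2 has the same symmetry, so no separate reciprocity argument is needed.
* For small $j$ we choose the test points from the numbers $E_q$ themselves. The classical dominant-term argument of Hutchinson [6] then applies with no error series.

No result of [4] is assumed. Beyond textbook analysis, we use only the results of Stanley and Ferroni stated in the next section.

## 2. Theorem 2 implies Theorem 1

**The whirl.** We use the difference map of [4]. Number the edges of the wheel graph cyclically, so that spokes are odd and rim edges are even. Let $R$ be the rim, and define $(\partial u)_i=u_{i+1}-u_i$.

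An edge set $S$ is a spanning tree exactly when it omits some rim edge and contains exactly one spoke to each of the arcs into which the rim falls. So $S$ is a basis of $N_r$ exactly when the nonzero entries of $\mathbf 1_S-\mathbf 1_R$, if any, alternate in sign around the cycle. The entries $+1$ lie in odd positions and the entries $-1$ in even positions. These vectors are therefore precisely the vectors $\partial u$ with $u\in\mathcal O\cap\{0,1\}^n$. The vertices of an order polytope are its $0/1$ points [8, Corollary 1.3], so
$$P(N_r)=\mathbf 1_R+\partial\mathcal O.$$

The kernel of $\partial$ consists of the constant vectors. Hence $\dim P(N_r)=n-1$. Also, each lattice point of $q\,\partial\mathcal O$ has a unique preimage in $q\mathcal O$ with smallest coordinate $0$, and this preimage is integral. So $qP(N_r)$ has $E_q-E_{q-1}$ lattice points, which gives $h^*_{P(N_r)}=h$.

**The wheel.** Ferroni [5, Corollaries 1.7 and 5.8] showed that relaxing a circuit-hyperplane of a connected matroid of rank $k$ on $n$ elements adds $t\sum_i\binom{k-1}{i}\binom{n-k-1}{i}t^i$ to the $h^*$-polynomial of its base polytope. The whirl arises from the wheel by relaxing the rim. So the polynomial in Theorem 1 is
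$$h_\lambda(t)=h(t)-\lambda tB(t),\qquad B(t)=\sum_i\binom{r-1}{i}^2t^i.$$
It has constant term $1$. Since $r<n-2$, it is monic of even degree $n-2$.

For $x>0$, the value $B(-x)$ is the mean of $[(1+\sqrt x\,z)(1-\sqrt x\,\bar z)]^{r-1}$ over the circle $|z|=1$. (This is Laplace's integral, also used in [4].) The bracket has modulus $|1-xz^2|$, so
$$|B(-x)|<(1+x)^{r-1}\le(1+x)^{n-4}.$$
By Theorem 2, $h_\lambda(-x)$ alternates in sign at $x=0,x_1,\dots,x_{n-3},+\infty$. Thus $h_\lambda$ has $n-2$ distinct negative roots. ∎

## 3. The Ehrhart series of the crown

Fix the even coordinates of a lattice point of $q\mathcal O$ and count the choices for the odd ones. This gives the known transfer-matrix formula (see [3, 4])
$$E_q=\operatorname{tr}K^r,\qquad K=(\min\{i,j\})_{1\le i,j\le q+1}.$$
The inverse of $K$ is the map $v\mapsto(2v_i-v_{i-1}-v_{i+1})_i$, with the conventions $v_0=0$ and $v_{q+2}=v_{q+1}$. It has eigenvectors $v_i=\sin(2i\varphi_k)$ with distinct eigenvalues $4\sin^2\varphi_k$, where $\varphi_k=(2k-1)\pi/(4q+6)$ and $1\le k\le q+1$. Hence
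$$E_q=\sum_{k=1}^{q+1}(2\sin\varphi_k)^{-n}.\tag{1}$$

We evaluate this sum by the classical residue method (see, for example, [2]). Write
$$\Big(\frac{\varphi}{\sin\varphi}\Big)^n=\sum_{i\ge0}a_i\varphi^i,\qquad z\tan z=2\sum_{m=2,4,\dots}\sigma_m\Big(\frac{2z}{\pi}\Big)^m,\qquad \sigma_m=\sum_{k\ge0}\frac1{(2k+1)^m}.$$
By Euler's product, $\log(\varphi/\sin\varphi)$ is a power series in $\varphi^2$ with nonnegative coefficients. So $a_0=1$ and all $a_i\ge0$.

Let $q\ge-1$ and $y=q+\frac32$. The function $2y\tan(2y\varphi)/\sin^n\varphi$ has period $\pi$ and tends to $0$ as $|\operatorname{Im}\varphi|\to\infty$, so its residues over a period sum to zero. Besides $0$, its poles are $\varphi_1,\dots,\varphi_{2q+3}$, with residues $-\sin^{-n}\varphi_k$. These poles are symmetric about $\varphi_{q+2}=\pi/2$. By (1), the residue at $0$ is therefore $2^{n+1}E_q+1$. Computing it from the two series above gives $E_q=L(q+\frac32)$, where
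$$L(y)=2^{-n}\sum_{m=2,4,\dots,n}\sigma_m\,a_{n-m}\Big(\frac{4y}{\pi}\Big)^m-2^{-n-1}.\tag{2}$$

For real $s$, put $x=e^{-s}$ and define
$$\omega(s)=\frac{x^{1/2}}{1+x}=\frac1{2\cosh(s/2)},\qquad f(s)=\frac{x^{3/2}\,h(-x)}{(1+x)^{n+1}}.$$
For $s>0$ we have $\omega(s)=-\sum_{q\ge-1}(-1)^qx^{q+3/2}$ and
$$f(s)=x^{3/2}\sum_{q\ge0}(-1)^qE_qx^q.\tag{3}$$
Since $L$ is even and $L(\frac12)=E_{-1}=0$, it follows that
$$f=-L\big(\tfrac{d}{ds}\big)\,\omega.\tag{4}$$
By analyticity, (4) holds for all real $s$. In particular $f$ is even, which says that $h(t)=t^{n-2}h(1/t)$. As $h(0)=1$, the polynomial $h$ is monic of degree $n-2$.

## 4. Proof of Theorem 2

The function $f/\omega^5=h(-x)/\big(x(1+x)^{n-4}\big)$ is even in $s$. So it suffices to find $s_1>\dots>s_{r-1}=0$ with
$$(-1)^jf(s_j)\ge\omega(s_j)^5.\tag{5}$$
We then put $s_{n-2-j}=-s_j$ and $x_j=e^{-s_j}$.

For $r=3$, the trace formula gives $E_1=18$ and $E_2=129$. So $h$ has coefficients $1,11,24,11,1$, and the points $x=\frac14,1$ work, with $h(-x)=-\frac{107}{256},\,4$.

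For $r=4$, it gives $E_1=47$, $E_2=650$ and $E_3=4726$. So $h$ has coefficients $1,38,263,484,263,38,1$, and the points $x=\frac1{10},\frac13,1$ work, with $h(-x)=-0.62\ldots,\ 2.72\ldots,\ -32$.

From now on $r\ge5$, so $n\ge10$.

### 4.1. The range $(j+1)^2<r$

Since $\sin\varphi_1/\sin\varphi_k\le\pi/(4k-2)$, the terms of (1) with $k\ge2$ sum to less than $0.002$ times the first term. So for $q\ge1$ the ratio $\mu_q=E_q/E_{q-1}$ satisfies
$$|\log\mu_q-n\,d_{q+1}|<0.002,\qquad\text{where}\quad d_k=\int_{\pi/(4k+2)}^{\pi/(4k-2)}\cot\varphi\,d\varphi\quad(k\ge2).$$

On the interval defining $d_k$, the integral of $1/\varphi$ is $\log\frac{2k+1}{2k-1}$. This exceeds $\frac1k$ by an amount between $\frac1{12k^3}$ and $\frac1{6k^3}$. Also $\varphi/3\le1/\varphi-\cot\varphi\le0.35\,\varphi$ there, and the integral of $\varphi$ is $\pi^2k/(4k^2-1)^2$. So the integral of $1/\varphi-\cot\varphi$ lies between $\frac1{6k^3}$ and $\frac1{4k^3}$. Therefore
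$$\frac1k-\frac1{6k^3}\le d_k\le\frac1k,$$
and for integers $k\ge2$,
$$(k^2+1)(d_k-d_{k+1})\ge\frac{k^2+1}{k(k+1)}-\frac{k^2+1}{6k^3}\ge\frac56-\frac5{48}=\frac{35}{48}.$$

Let $j\ge1$ and $(j+1)^2<r$. The last inequality shows that $d_k$ decreases and that $n(d_{j+1}-d_{j+2})\ge\frac{35}{24}$. Choose $s_j=\log(2\mu_{j+1})$. Since $d_k\ge1/(k+\frac12)$,
$$s_j>n\,d_{j+2}+\frac12>\frac{n+1}{j+5/2}.\tag{6}$$
Put $x=e^{-s_j}$ and $T_q=E_qx^q$. Then $T_q/T_{q-1}=\mu_q/(2\mu_{j+1})$. This ratio

* exceeds $\frac12e^{35/24-0.004}>2.1$ for $1\le q\le j$,
* equals $\frac12$ for $q=j+1$,
* is less than $\frac12e^{0.004}<1$ for $q>j+1$.

So the terms decrease on both sides of $T_j$, and the alternating series estimate gives
$$(-1)^j\sum_{q\ge0}(-1)^qT_q\ \ge\ T_j-T_{j-1}-T_{j+1}\ \ge\ \frac{T_j}{42}\ \ge\ \frac{E_1x}{42}\ >\ x.$$
The last step uses $E_1\ge(5/\pi)^{10}>100$. By (3), $(-1)^jf(s_j)>x^{5/2}>\omega(s_j)^5$, which is (5). The case $q=j$ above gives $\mu_j>\mu_{j+1}$, so the $s_j$ decrease strictly in this range.

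### 4.2. The range $(j+1)^2\ge r$, $j\le r-1$

Put
$$\theta=\frac{(j+3/2)\pi}{n+1}\le\frac\pi2,\qquad s_j=\pi\cot\theta,\qquad \rho=\frac{\pi}{\sin\theta},$$
so that $s_j-\pi\mathrm i=\rho e^{-\mathrm i\theta}$. These $s_j$ decrease strictly to $s_{r-1}=0$. They satisfy $s_j<\pi/\theta=(n+1)/(j+\frac32)$, so by (6) they lie below the points of §4.1. It remains to prove (5).

We first check that
$$\rho^2\le2n.\tag{7}$$
This says $\theta\ge\arcsin\tau$, where $\tau=\pi/(2\sqrt r)<1/\sqrt2$. The Taylor coefficients of $\arcsin$ are nonnegative, so comparison with its value at $1/\sqrt2$ gives $\arcsin\tau\le\tau+\frac29\tau^3$. Hence, for $r\ge5$,
$$\frac{\arcsin\tau}{\tau}\le1+\frac{\pi^2}{18r}<1+\frac{0.56}{r}\le1+\frac{\sqrt r-1}{2r+1}\le\frac\theta\tau .$$

**The pole expansion.** The partial fraction expansion of the hyperbolic secant reads
$$\omega(s)=2\sum_{k\ge0}(-1)^k\operatorname{Im}\frac1{s-(2k+1)\pi\mathrm i}.$$
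Differentiate it $m$ times, for even $m\ge2$, and separate the term $k=0$:
$$\omega^{(m)}(s_j)=\frac{2\,m!}{\rho^{m+1}}\Big(\sin\big((m+1)\theta\big)+\eta_m\Big).\tag{8}$$
Bernoulli's inequality and (7) give
$$|\eta_m|\le\sum_{k\ge1}\Big(1+\frac{4\pi^2k(k+1)}{\rho^2}\Big)^{-(m+1)/2}\le\sum_{k\ge1}\frac{n}{\pi^2(m+1)k(k+1)}<\frac{n}{9(m+1)}.$$

Insert (2) and (8) into (4). For $m=n$, use $\sin((n+1)\theta)=(-1)^{j+1}$ and $\sigma_n>1$. Bound every other term by its absolute value. We obtain
$$(-1)^jf(s_j)\ge A\Big(\frac89-\Sigma\Big)-2^{-n-1}\omega(s_j),\tag{9}$$
where
$$A=\frac{2\,(2/\pi)^n\,n!}{\rho^{n+1}},\qquad \Sigma=\sum_{m=2,4,\dots,n-2}\frac{b_m}{n!}\,a_{n-m}\Big(\frac{\pi\rho}4\Big)^{n-m},\qquad b_m=\sigma_m\,m!\,\Big(1+\frac n{9(m+1)}\Big).$$

**The key step.** We claim that
$$b_m\le\frac5{4e^2}\,n!\,\Big(\frac en\Big)^{n-m}\qquad(2\le m\le n-2).\tag{10}$$
Each of the three factors of $b_m$ is log-convex in $m$, and the right side is geometric in $m$. So only the two ends need checking.

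* At $m=n-2$, the left side is at most $\frac{91}{81}\sigma_8\,(n-2)!<\frac98(n-2)!$, because $\sigma_8<1.001$. The right side is $\frac{5(n-1)}{4n}(n-2)!\ge\frac98(n-2)!$.
* At $m=2$, the left side is $\frac{\pi^2}4\big(1+\frac n{27}\big)<n$. By Stirling's inequality, the right side exceeds $\frac5{4e^4}n^2\sqrt{2\pi n}>n$.

Now put $\xi=e\pi\rho/(4n)$. By (7), $n\xi^2\le e^2\pi^2/8<9.2$, and in particular $\xi<1$. Since all $a_i\ge0$, (10) gives
$$\Sigma\le\frac5{4e^2}\sum_{i\ge1}a_i\xi^i=\frac5{4e^2}\bigg[\Big(\frac{\xi}{\sin\xi}\Big)^n-1\bigg].\tag{11}$$
The function $\xi^{-2}\log(\xi/\sin\xi)$ increases, so $(\xi/\sin\xi)^n\le(\sin1)^{-9.2}<5$. Hence $\frac89-\Sigma>\frac89-\frac5{e^2}>\frac15$.

**Conclusion.** By (9), it remains to show that $\omega^5+2^{-n-1}\omega\le A/5$ at $s_j$. We have $\omega(s_j)\le1/(2+s_j^2/4)\le5/\rho^2$. With (7), this gives
$$\frac{\omega^5+2^{-n-1}\omega}{A}\le\frac{5^5\rho^{n-9}+5\cdot2^{-n-1}\rho^{n-1}}{2\,(2/\pi)^n\,n!}\le\frac{(\pi/2)^n(2n)^{(n-9)/2}}{2\,n!}\cdot\Big(5^5+\frac{40\,n^4}{2^n}\Big).$$
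At $n=10$ the right side is $0.198\ldots<\frac15$. When $n$ increases by $2$, its second factor decreases, and its first factor is multiplied by
$$\frac{\pi^2}{2(n+1)}\Big(1+\frac2n\Big)^{(n-9)/2}\le\frac{\pi^2\,e^{1-9/n}}{2(n+1)}\le\frac{\pi^2}{2(n+1)}\cdot\frac n9<1.$$
This proves (5) in the second range, and with it Theorems 2 and 1. ∎

## References

1. P. Alexandersson, *Real-rooted Eulerian polynomials from permutations, words, and paths*, arXiv:2609.07325 (2026).
2. B. C. Berndt and B. P. Yeap, *Explicit evaluations and reciprocity theorems for finite trigonometric sums*, Adv. Appl. Math. 29 (2002), 358–385.
3. M. Bóna, H.-K. Ju and R. Yoshida, *On the enumeration of certain weighted graphs*, Discrete Appl. Math. 155 (2007), 1481–1496.
4. Y. Cao and H. Fu, *Real-rooted Ehrhart h\*-polynomials of crown posets and wheel and whirl matroids*, arXiv:2610.40496 (2026).
5. L. Ferroni, *On the Ehrhart polynomial of minimal matroids*, Discrete Comput. Geom. 68 (2022), 255–273; arXiv:2003.02679.
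6. J. I. Hutchinson, *On a remarkable class of entire functions*, Trans. Amer. Math. Soc. 25 (1923), 325–332.
7. T. Lundström and L. Saud Maia Leite, *Order polytopes of crown posets*, European J. Combin.
8. R. P. Stanley, *Two poset polytopes*, Discrete Comput. Geom. 1 (1986), 9–23.
9. E. Torres, *Real-rootedness and log-concavity of zigzag Eulerian polynomials*, arXiv:2611.22110 (2026).
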